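\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\ga}{\gamma}
\newcommand{\Tor}{\mathbb{T}^2}

\begin{document}
\title[Robust non-uniform hyperbolicity of the Berger--Carrasco map]{A short proof of the robust non-uniform hyperbolicity of the Berger--Carrasco map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Berger and Carrasco that the standard map $\mathbf s_N$, driven by a fast Anosov map, is robustly non-uniformly hyperbolic. It uses no invariant bundles, foliations or distortion bounds, and it yields the sharp estimate $\log N-O(1)$ for the exponents.
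\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}\label{Sect.1}

For a uniformly hyperbolic diffeomorphism, the growth of tangent vectors can be read from an invariant cone field. Pesin's theory \cite{Pesin} asks only for asymptotic growth: a conservative diffeomorphism $f$ is \emph{non-uniformly hyperbolic} (NUH) if the \emph{Lyapunov exponent}
\[\lim_{n\to\infty}\frac1n\log\norm{d_mf^n(v)}\]
is non-zero for Lebesgue almost every $m$ and every $v\neq0$. This is hard to verify for a given map, because a vector which has been expanded can later be turned into a contracted direction.

The model for this difficulty is the standard map of $\Tor=\Real^2/2\pi\mathbb Z^2$,
\[\mathbf s_r(x,y)=(2x-y+r\sin x,\,x).\]
Duarte \cite{Duarte} showed that it has elliptic islands for many large $r$. The recent preprints \cite{OpenAI,Slij} announce non-zero exponents on a set of positive area for all large $r$; we do not use them. For random perturbations of $\mathbf s_r$, see \cite{BXY}.

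Robust examples have come from dynamics which fiber over a uniformly hyperbolic one, as in the works of Viana \cite{Viana} and of Shub and Wilkinson \cite{SW}. Berger and Carrasco \cite{BC} found one with the standard map in the fibers. Fix $A\in SL_2(\mathbb Z)$ with eigenvalues $0<\lambda<1<\mu=1/\lambda$, and write $P_x(a,b)=(a,0)$. Their map acts on the points $m=(x,y,z,w)$ of $M=\Tor\times\Tor$ by
\[f_N(m)=\big(\mathbf s_N(x,y)+P_x\circ A^N(z,w),\ A^{2N}(z,w)\big).\]
They proved that there is $c>0$ such that, for $N$ large, all the exponents of $f_N$ and of its $\mathcal C^2$-small conservative perturbations exceed $c\log N$ in absolute value almost everywhere.

We give a short proof of a stronger statement. Let $U_N$ be the set of $\mathcal C^2$ diffeomorphisms $g$ of $M$ such that $dg-df_N$ and $d^2g-d^2f_N$ have norm less than $N^{-3}$ everywhere, for the usual metric. It is a $\mathcal C^2$-neighborhood of $f_N$.

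\begin{theorem}\label{main}
There are $N_0$ and $C$, depending only on $A$, with the following property. If $N\geq N_0$ and $g\in U_N$ is conservative (for instance $g=f_N$), then for Lebesgue a.e.\ $m\in M$ and every non-zero $v\in\Real^4$:
\[\lim_{n\to\infty}\Big|\frac1n\log\norm{d_mg^n(v)}\Big|\geq\log N-C.\]
Two of the four exponents are positive and two are negative.
\end{theorem}

This contains the theorem of \cite{BC}, with any $c<1$. By Pesin's theorem \cite{Pesin}, a conservative NUH $\mathcal C^2$ diffeomorphism has an ergodic component of positive volume. The normalized volume on this component is \emph{physical}, meaning that its generic points have positive volume. So we recover, as in \cite{BC}:

\begin{corollary}
For $N$ large, every conservative $g\in U_N$ has an ergodic physical measure without zero exponents.
\end{corollary}

The proof in \cite{BC} averages the logarithmic growth of H\"older center vector fields along unstable curves. The fields are sorted into good and bad ones, and the transitions between the two types are counted. Absolute continuity of the unstable foliation and a density point argument then give an almost everywhere statement. Perturbations require a second pass, with H\"older continuity of the center bundle and distortion bounds. Following this scheme, Obata \cite{Obata} improved the bound to $(1-\delta)\log N$, and Carrasco \cite{Carrasco} treated more general fibers. Carrasco, Obata, Saghin and Yang \cite{COSY} have isolated the underlying inequality under the name \emph{expanding on average}. They show that it is $\mathcal C^2$-robust, using holonomies and projective $u$-Gibbs measures.

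Three changes remove this apparatus and let us treat $f_N$ and its perturbations at once. Beyond calculus and integration, we need only Oseledets' theorem.
\begin{itemize}
\item[$(i)$] We rescale the $y$-axis by $N$. Then \emph{every} central vector is expanded on average by a factor of order $N$ in one step, so there are no bad fields.
\item[$(ii)$] We follow areas instead of center vectors. Up to a scalar and a small error, $dg$ acts on bivectors as $d\mathbf s_N$ does on a fixed plane, so no center bundle is needed.
\item[$(iii)$] We average a negative power of the growth instead of its logarithm. The integrand is positive, and we can afford to lose a bounded factor at each iterate, since this costs only an additive constant against a gain of $\log N$. So distortion can be ignored. The almost everywhere statement follows by summing a geometric series.
\end{itemize}

We keep from \cite{BC} the idea of an invariant class of curves carrying almost constant fields, and the names \emph{$u$-curve} and \emph{adapted field}. Such curves go back to the admissible curves of \cite{Viana}, which Bjerkl\"ov \cite{Bj} also used to give a short counting argument for Schr\"odinger cocycles over strongly expanding circle maps. Exterior powers are the usual way to reach sums of exponents \cite{Ruelle}. Negative moments are classical for random matrix products \cite{LePage,EM}, and Lemma \ref{onestep} is an a priori bound of the kind used in the fractional moment method \cite{AM}.

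\section{Preliminaries}\label{Sect.2}

Throughout, $N$ is large and $g\in U_N$. We write $O(a)$ for a number, vector or operator of norm at most $a$ times a constant which depends only on $A$. Put $\sigma=\mu^N$. All we use about its size is that $\sigma\geq N^6$.

We denote by $a_1(L)\geq\dots\geq a_4(L)$ the singular values of a linear map $L$ of $\Real^4$, so that $\norm{\Lambda^kL}=a_1(L)\cdots a_k(L)$. Here is the form of Oseledets' theorem that we use.

\begin{theorem}[\cite{Oseledets,Ruelle}]\label{oseledets}
Let $g$ be a conservative $\mathcal C^1$ diffeomorphism of $M$. For Lebesgue a.e.\ $m$, the limits $\chi_i(m)=\lim_n\frac1n\log a_i(d_mg^n)$ exist, and for every $v\neq0$ the sequence $\frac1n\log\norm{d_mg^n(v)}$ converges to one of them.
\end{theorem}

The eigenvalues of $A$ are not integers, so $(0,1)$ is not an eigenvector. Hence there are eigenvectors $e^s,e^u$ for $\lambda,\mu$ whose first coordinate is $1$. From now on we use the flat metric on $M$ for which
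\[e_1=(1,0,0,0),\qquad e_2=(0,N,0,0),\qquad e_3=(0,0,e^s),\qquad e_4=(0,0,e^u)\]
is an orthonormal basis. This does not change the Lyapunov exponents. The derivative $d_mf_N$ preserves the \emph{central plane} $E=\mathrm{span}\{e_1,e_2\}$, where its matrix is
\[S(x)=\begin{pmatrix}2+N\cos x&-N\\ 1/N&0\end{pmatrix},\qquad \det S(x)=1,\qquad \norm{S(x)^{\pm1}}\leq2N.\]
Moreover $df_N(e_3)=\sigma^{-1}e_1+\sigma^{-2}e_3$, $df_N(e_4)=\sigma e_1+\sigma^2e_4$ and $\norm{d^2f_N}\leq N$.

The new norm $\norm{\cdot}$ and the usual one $|\cdot|$ satisfy $\norm v=O(|v|)$ and $|v|=O(N\norm v)$. Therefore $dg-df_N=O(N^{-2})$ and $d^2g=O(N)$. In particular,
\begin{equation}\label{dg}
\begin{split}
d_mg(e_i)&=S(x)e_i+O(N^{-2})\qquad(i=1,2),\\
d_mg(e_3)&=O(N^{-2}),\\
d_mg(e_4)&=\sigma(e_1+\sigma e_4)+O(N^{-2}).
\end{split}
\end{equation}

We give $\Lambda^2\Real^4$ the orthonormal basis $(e_i\wedge e_j)_{i<j}$, and put
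\[B_n(m)=\sigma^{-2n}\Lambda^2d_mg^n,\qquad B=B_1.\]
Thus $B_{n+1}(m)=B_n(g(m))B(m)$. For a bivector $X=\sum_{i<j}X_{ij}\,e_i\wedge e_j$, let
\[\Pi X=X_{14}e_1+X_{24}e_2\in E.\]

\begin{lemma}\label{wedge}
For every $m=(x,y,z,w)$ and every unit bivector $X$,
\begin{equation}\label{B}
B(m)X=(S(x)\Pi X)\wedge e_4+O(N^{-2}).
\end{equation}
Furthermore, $B$ and its derivative $dB$ are $O(N)$, while $dg$ and $\Lambda^3dg$ are $O(\sigma^2)$.
\end{lemma}

\begin{proof}
By \eqref{dg} and $\det S=1$, we have $dg=O(\sigma^2)$ and
\[dg(e_i)\wedge dg(e_j)=O(1)\qquad\text{for } i<j\leq3.\]
Every basis trivector contains such a pair, so $\Lambda^3dg=O(\sigma^2)$. Also $B(e_i\wedge e_j)=O(\sigma^{-2})$ for these pairs. For $i\leq3$,
\[B(e_i\wedge e_4)=dg(e_i)\wedge\big(e_4+O(\sigma^{-1})\big)=dg(e_i)\wedge e_4+O(N/\sigma).\]
With \eqref{dg}, this proves \eqref{B}, and hence $B=O(N)$. Finally, $B$ is quadratic in $dg$, so $dB=O(\sigma^{-2}\norm{dg}\norm{d^2g})=O(N)$.
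\end{proof}

\section{Central Exponents}\label{Sect.3}

In this section we reduce Theorem \ref{main} to an integral estimate along curves. These curves need not lie in unstable leaves.

\begin{definition}
A \emph{$u$-curve} is a $\mathcal C^1$ curve $\ga\colon\Real\to M$ such that, for every $t$, the $x$-coordinate of $\ga(t)$ is $t$ modulo $2\pi$ and
\[\norm{\ga'(t)-\sigma e_4}\leq\sigma/2.\]
An \emph{adapted field} $(\ga,X)$ consists of a $u$-curve and a $\mathcal C^1$ map $X\colon\Real\to\Lambda^2\Real^4$ satisfying everywhere
\[\norm X=1,\qquad\norm{\Pi X}\geq1/2,\qquad\norm{X'}\leq N^{-3}.\]
\end{definition}

Given an adapted field, we put $W(t)=B(\ga(t))X(t)$, and we let $\tau\colon\Real\to\Real$ be a continuous lift of the $x$-coordinate of $g\circ\ga$.

\begin{lemma}\label{W}
For every adapted field and all $t,t_0$ with $|t-t_0|\leq1$:
\begin{enumerate}
\item $\norm{W(t)}\geq\frac12\norm{S(t)\Pi X(t_0)}$;
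\item $\norm{\Pi W(t)}\geq\frac12\norm{W(t)}$;
\item $\norm{W'(t)}/\norm{W(t)}=O(N^2\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\xi=S(t)\Pi X(t_0)$ has norm at least $1/(4N)$. Since $\norm{X(t)-X(t_0)}\leq N^{-3}$, equation \eqref{B} gives $W(t)=\xi\wedge e_4+O(N^{-2})$. For $N$ large the error is at most $\norm\xi/3$, so
\[\tfrac23\norm\xi\leq\norm{\Pi W(t)}\leq\norm{W(t)}\leq\tfrac43\norm\xi.\]
This proves (1) and (2), and shows that $\norm W\geq1/(6N)$. By Lemma \ref{wedge} we have $W'=dB(\ga')X+BX'=O(N\sigma)$, and (3) follows.
\end{proof}

\begin{lemma}\label{adapted}
For every adapted field we have $\sigma^2/3\leq\tau'\leq2\sigma^2$, and the pair
\[\widetilde\ga=g\circ\ga\circ\tau^{-1},\qquad\widetilde X=\frac W{\norm W}\circ\tau^{-1}\]
is again an adapted field.
\end{lemma}

\begin{proof}
Write $\ga'(t)=b\sigma e_4+v$ with $v\perp e_4$. Then $\frac12\leq b\leq\frac32$ and $\norm v\leq\sigma/2$. By \eqref{dg},
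\[(g\circ\ga)'=b\sigma^2(e_1+\sigma e_4)+O(N\sigma).\]
The $e_1$-component of this vector is $\tau'=b\sigma^2(1+O(N/\sigma))$. This gives the bounds on $\tau'$, so $\tau$ is a diffeomorphism of $\Real$. Dividing by $\tau'$ we get $\widetilde\ga'=\sigma e_4+O(N)$, and so $\widetilde\ga$ is a $u$-curve.

Lemma \ref{W}(2) gives $\|\Pi\widetilde X\|\geq1/2$. By Lemma \ref{W}(3),
\[\|\widetilde X'\circ\tau\|\leq\frac{\norm{W'}}{\tau'\norm W}=O(N^2/\sigma),\]
which is less than $N^{-3}$ for $N$ large.
\end{proof}

The quantity to be estimated is
\[Z_n=\sup\int_I\norm{B_n(\ga(t))X(t)}^{-1/4}\,dt,\]
where the supremum is over all adapted fields $(\ga,X)$ and all intervals $I$ of length $1$. Note that $Z_0=1$.

\begin{proposition}\label{criterion}
There is $C_1$, depending only on $A$, with the following property. Suppose that $\rho>0$ satisfies $Z_n\leq\rho^{-n/4}$ for all $n$. Then for Lebesgue a.e.\ $m$ and all large $n$,
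\[a_2(d_mg^n)\geq(\rho/C_1)^n\qquad\text{and}\qquad a_3(d_mg^n)\leq(\rho/C_1)^{-n}.\]
\end{proposition}

\begin{proof}
Let $V=e_1+\sigma e_4$ and $\phi_n(m)=\norm{B_n(m)(e_1\wedge e_4)}^{-1/4}$. Every straight line of direction $V$, parametrized by its $x$-coordinate, is a $u$-curve, and the constant field $e_1\wedge e_4$ along it is adapted. The normalized Lebesgue measure is invariant under translations, so
\[\int_M\phi_n\,dm=\int_M\int_0^1\phi_n(m+tV)\,dt\,dm\leq Z_n\leq\rho^{-n/4}.\]
Thus the series $\sum_n2^{-n}\rho^{n/4}\phi_n$ is integrable, and at almost every $m$ its terms are eventually less than $1$. Writing $a_i=a_i(d_mg^n)$, we obtain for $n$ large
\[a_1a_2=\sigma^{2n}\norm{B_n(m)}\geq\sigma^{2n}\phi_n(m)^{-4}\geq(\sigma^2\rho/16)^n.\]
On the other hand, Lemma \ref{wedge} provides $K=K(A)$ such that $\norm{dg}$ and $\norm{\Lambda^3dg}$ are at most $K\sigma^2$. Hence
\[a_1\leq(K\sigma^2)^n\qquad\text{and}\qquad a_1a_2a_3\leq(K\sigma^2)^n.\]
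Taking quotients gives the Proposition with $C_1=16K$.
\end{proof}

\section{One Step in the Central Direction}\label{Sect.4}

The next estimate holds in every direction of $E$. This is the reason for the factor $N$ in the definition of $e_2$.

\begin{lemma}\label{onestep}
For every unit vector $\xi=\xi_1e_1+\xi_2e_2$,
\[\int_0^{2\pi}\norm{S(x)\xi}^{-1/4}\,dx=O(N^{-1/4}).\]
\end{lemma}

\begin{proof}
The first coordinate of $S(x)\xi$ is $N\big(\xi_1(\cos x+2/N)-\xi_2\big)$. If $|\xi_1|\leq1/2$, then $|\xi_2|\geq\sqrt3/2$, and this coordinate has modulus at least $N/3$. Otherwise its modulus is at least $\frac N2|\cos x-p|$, where $p=\xi_2/\xi_1-2/N$. Substituting $u=\cos x$,
\[\int_0^{2\pi}\frac{dx}{|\cos x-p|^{1/4}}=2\int_{-1}^1\frac{du}{|u-p|^{1/4}(1-u^2)^{1/2}}\leq2\int_{-1}^1\Big(\frac1{|u-p|^{3/4}}+\frac1{(1-u^2)^{3/4}}\Big)du.\]
The last integral is bounded independently of $p\in\Real$.
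\end{proof}

\section{Iteration and Robust Non-Uniform Hyperbolicity}\label{Sect.5}

\begin{proposition}\label{iteration}
There is $C_2$, depending only on $A$, such that $Z_{n+1}\leq C_2N^{-1/4}Z_n$ for every $n\geq0$.
\end{proposition}

\begin{proof}
Fix an adapted field $(\ga,X)$ and an interval $I$ of length $1$. Let $(\widetilde\ga,\widetilde X)$ be the adapted field given by Lemma \ref{adapted}, and put $F(t)=\|B_n(\widetilde\ga(t))\widetilde X(t)\|^{-1/4}$. By the chain rule,
\[\norm{B_{n+1}(\ga(t))X(t)}^{-1/4}=\norm{W(t)}^{-1/4}F(\tau(t)).\]
Cut $I$ into $\lceil2\sigma^2\rceil$ equal intervals $J$, so that $\frac1{3\sigma^2}\leq|J|\leq\frac1{2\sigma^2}$. Since $\sigma^2/3\leq\tau'\leq2\sigma^2$, each $\tau(J)$ has length at most $1$, and
\[\int_JF(\tau(t))\,dt\leq\frac3{\sigma^2}\int_{\tau(J)}F\leq9|J|Z_n.\]
By Lemma \ref{W}(3), $\log\norm W$ varies by $O(N^2/\sigma)$ on $J$. Therefore
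\[|J|\max_J\norm W^{-1/4}\leq2\int_J\norm W^{-1/4}.\]
Combining these two inequalities and summing over $J$, we get
\[\int_I\norm{B_{n+1}(\ga(t))X(t)}^{-1/4}\,dt\leq18\,Z_n\int_I\norm{W(t)}^{-1/4}\,dt.\]
Now fix $t_0\in I$, and let $\xi$ be the unit vector in the direction of $\Pi X(t_0)$. Lemma \ref{W}(1) gives $\norm{W(t)}\geq\frac14\norm{S(t)\xi}$ on $I$. So the last integral is $O(N^{-1/4})$ by Lemma \ref{onestep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Z_0=1$, Proposition \ref{iteration} gives $Z_n\leq\rho^{-n/4}$ with $\rho=N/C_2^4$. Put $C=\log(C_1C_2^4)$. By Proposition \ref{criterion} and Theorem \ref{oseledets}, at almost every point
\[\chi_1\geq\chi_2\geq\log N-C\qquad\text{and}\qquad\chi_4\leq\chi_3\leq-(\log N-C),\]
and the exponent of every non-zero vector is one of the $\chi_i$. We have imposed finitely many lower bounds on $N$, all depending only on $A$. We take $N_0>e^C$ larger than all of them.
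\end{proof}

\section{Concluding Remarks}

The bound in Theorem \ref{main} is sharp up to the value of $C$. Indeed $\norm{S^{\pm1}}\leq2N$, so the two central exponents of $f_N$ have absolute value at most $\log N+\log2$.

Conservativity was used only to apply Oseledets' theorem. For every $g\in U_N$, conservative or not, we have shown that at Lebesgue almost every point and for all large $n$, the matrix $d_mg^n$ has two singular values at least $(e^{-C}N)^n$ and two at most $(e^{-C}N)^{-n}$.

Finally, the speed of the base entered only through the inequality $\sigma\geq N^6$. The same proof therefore applies to
\[(x,y,z,w)\mapsto\big(\mathbf s_r(x,y)+P_x\circ A^k(z,w),\ A^{2k}(z,w)\big)\]
for every large real $r$ and every integer $k$ with $\mu^k\geq r^6$, and it gives the bound $\log r-C$.

\begin{thebibliography}{COSY26}

\bibitem[AM93]{AM}
M.~Aizenman and S.~Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.

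\bibitem[BC14]{BC}
P.~Berger and P.~D. Carrasco, \emph{Non-uniformly hyperbolic diffeomorphisms derived from the standard map}, Comm. Math. Phys. \textbf{329} (2014), 239--262; arXiv:1211.3380.

\bibitem[Bje20]{Bj}
K.~Bjerkl\"ov, \emph{Positive Lyapunov exponent for some Schr\"odinger cocycles over strongly expanding circle endomorphisms}, Comm. Math. Phys. \textbf{379} (2020); arXiv:1912.06063.

\bibitem[BXY17]{BXY}
A.~Blumenthal, J.~Xue and L.-S. Young, \emph{Lyapunov exponents for random perturbations of some area-preserving maps including the standard map}, Ann. of Math. \textbf{185} (2017), 285--310.

\bibitem[Car20]{Carrasco}
P.~D. Carrasco, \emph{Random products of standard maps}, Comm. Math. Phys. \textbf{377} (2020); arXiv:1705.09705.

\bibitem[COSY26]{COSY}
P.~D. Carrasco, D.~Obata, R.~Saghin and J.~Yang, \emph{Expanding on average diffeomorphisms}, preprint (2026), arXiv:2610.25559.

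\bibitem[Dua94]{Duarte}
P.~Duarte, \emph{Plenty of elliptic islands for the standard family of area preserving maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 359--409.

\bibitem[EM04]{EM}
A.~Eskin and G.~Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in Random Walks and Geometry, de Gruyter, 2004, 431--444.

\bibitem[LP82]{LePage}
\'E.~Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, in Probability Measures on Groups, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem[Oba20]{Obata}
D.~Obata, \emph{On the stable ergodicity of Berger--Carrasco's example}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1802.06570.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{Positive metric entropy for the standard map at large parameters}, preprint (2026), github.com/openai/math.

\bibitem[Ose68]{Oseledets}
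V.~I. Oseledets, \emph{A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems}, Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

\bibitem[Pes77]{Pesin}
Ya.~B. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys \textbf{32} (1977), no.~4, 55--114.

\bibitem[Rue79]{Ruelle}
D.~Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES \textbf{50} (1979), 27--58.

\bibitem[Sli26]{Slij}
S.~Slijep\v{c}evi\'c, \emph{Positivity of metric entropy of the standard map at large parameters}, preprint (2026), arXiv:2611.09361.

\bibitem[SW00]{SW}
M.~Shub and A.~Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. \textbf{139} (2000), 495--508.

\bibitem[Via97]{Viana}
M.~Viana, \emph{Multidimensional nonhyperbolic attractors}, Publ. Math. IH\'ES \textbf{85} (1997), 63--96.

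\end{thebibliography}

\end{document}
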